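\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\struct}[1]{\mathfrak{#1}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\Sides}{\mathcal{S}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\state}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\FC}{FC}
\DeclareMathOperator{\rk}{rk}

\title{A Counting Proof of the Rank Bound for\\ Tree-Automatic Linear Orderings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Huschenbett's theorem that the $\FC$-rank of a tree-automatic linear ordering is less than $\omega^\omega$. One counting argument replaces Ramsey's theorem, Hausdorff's analysis of scattered orderings, and the separate treatment of sums and products. The same argument yields the bound $\omega^k$ for presentations of branching complexity $k\geq1$.
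\end{abstract}

\section{Introduction}

Delhomm\'e \cite{Del04} identified the tree-automatic ordinals as those below $\omega^{\omega^\omega}$, and Khoussainov, Rubin, and Stephan \cite{KRS05} proved that the $\FC$-rank of a string-automatic linear ordering is finite. Huschenbett \cite{Hus12} obtained the bound $\omega^\omega$ for tree-automatic linear orderings, see also \cite{Hus13,Hus16}.\footnote{According to \cite{Hus12}, the bound also follows from independent work of Jain, Khoussainov, Schlicht, and Stephan \cite{JKSS16}. The finite-type products of Schlicht and Stephan \cite{SS13} are close to the products used here, and Kartzow and Schlicht \cite{KS13} apply Huschenbett's estimates to another automaton model. Our comparison is with the proof in \cite{Hus12}; for \cite{Hus13,Hus16,JKSS16,SS13} we rely on abstracts and on the accounts in \cite{Hus12,KS13}.} Following Delhomm\'e, he decomposes intervals into finite unions of products. The estimate for unions and the reduction to scattered intervals are taken from \cite{KRS05}. The main effort goes into products: two factors are handled by an induction along Hausdorff's hierarchy, with Ramsey's theorem and a case distinction over $\omega$- and $\omega^*$-sums, and a further induction covers any number of factors.

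We keep the decomposition, in the special case we need (Lemma~\ref{lem:decomposition}), and replace the rest. The new observation is that cutting the ordering at finitely many points cuts each product along a finite grid of \emph{intervals} (Lemma~\ref{lem:grid}). However fine the grid is, only boundedly many cells keep the full rank in every coordinate. Counting these cells deals with unions and with any number of factors at once (Proposition~\ref{prop:count}), and the bound $\omega^\omega$ follows (Theorem~\ref{thm:main}). The count is modelled on the classical use of Cantor--Bendixson rank and degree, in particular on Telg\'arsky's formula for products of scattered spaces \cite{Tel68}, but the proof quotes nothing beyond elementary ordinal arithmetic. Finally, we derive the refinement for bounded branching complexity (Theorem~\ref{thm:bounded}).

\section{Tree-Automatic Presentations}

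We first fix the terminology, which largely follows \cite{Hus12}.

A \emph{tree domain} is a finite set $D\subseteq\{0,1\}^\star$ closed under prefixes, and $\partial D$ is the finite set of prefix-minimal words outside $D$. A \emph{tree} over a finite alphabet $\Sigma$ is a map $t$ from a tree domain $\dom(t)$ to $\Sigma$. We write $T_\Sigma$ for the set of these trees and $\emptyset$ for the empty tree. For a word $u$, the \emph{subtree} $t\res u$ is the tree $v\mapsto t(uv)$, which is empty if $u\notin\dom(t)$. For a tree domain $D$, we write $t\res D$ for the restriction of $t$ to $\dom(t)\cap D$. The \emph{convolution} $s\otimes t$ has domain $\dom(s)\cup\dom(t)$ and labels $(s(u),t(u))$, with a padding symbol $\Box$ in place of undefined entries.

A \emph{tree automaton} $\aut=(Q,\iota,\delta,F)$, with $Q$ finite and $F\subseteq Q$, assigns a state in $Q$ to each tree by
\[
  \aut(\emptyset)=\iota
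  \qquad\text{and}\qquad
  \aut(t)=\delta\bigl(t(\varepsilon),\aut(t\res0),\aut(t\res1)\bigr)\quad\text{for $t\neq\emptyset$.}
\]
Sets of the form $\aut^{-1}(F)$ are \emph{regular}. A linear ordering $\struct A=(A;\leq)$ is \emph{tree-automatic} if, up to isomorphism, $A$ is a regular subset of some $T_\Sigma$ and there is a tree automaton $\aut$ such that, for all $s,t\in T_\Sigma$,
\[
  \aut(s\otimes t)\in F\quad\Longleftrightarrow\quad s,t\in A\text{ and }s\leq t\,.
\]
We always identify $\struct A$ with such a copy and abbreviate $\aut(s\otimes t)$ by $\state st$. Since states are computed from the leaves to the root, the following holds for every tree domain $D$:
\begin{equation}\label{eq:local}
  \text{$\state st$ is determined by $s\res D$, $t\res D$, and the states $\state{s\res u}{t\res u}$ for $u\in\partial D$.}
\end{equation}

\section{Delhomm\'e's Decomposition for Intervals}

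This section contains all the automata theory needed for the main result. The definition below is a variant of the tame box augmentations of \cite{Hus12}. The lemma and its proof specialise Delhomm\'e's decomposition theorem as presented there.

\begin{definition}
A \emph{box} in a linear ordering $\struct A$ is a map $f\colon S_1\times\dots\times S_n\to A$, where the \emph{sides} $\struct S_i=(S_i;\leq_i)$ are non-empty linear orderings, such that
\begin{itemize}
\item[(B1)] $f$ is strictly increasing in each argument, and
\item[(B2)] for every $a\in A$, each $S_i$ can be coloured with finitely many colours so that the truth of $f(s_1,\dots,s_n)\leq a$ depends only on the colours of $s_1,\dots,s_n$.
\end{itemize}
A \emph{decomposition} of a set $X\subseteq A$ is a finite family of boxes whose images have union $X$.
\end{definition}

\noindent By (B1), every side in a decomposition of $X$ embeds into the induced ordering $\struct A\res X$. For $x<y$ we put $(x,y]=\{z\in A\mid x<z\leq y\}$.

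\begin{lemma}[cf.\ \cite{Del04,Hus12}]\label{lem:decomposition}
For every tree-automatic linear ordering $\struct A$ there is a finite set $\Sides$ of linear orderings such that each interval $(x,y]$ of $\struct A$ has a decomposition with all sides in $\Sides$.
\end{lemma}

\begin{proof}
Call trees $s,s'$ \emph{similar} if both are empty, or if both are non-empty, $\state ss=\state{s'}{s'}$, and $\state s\emptyset=\state{s'}\emptyset$. Let $\Sides$ consist of the linear orderings among the finitely many structures
\[
  \bigl(S;\{(s,s')\in S^2\mid\state s{s'}\in P\}\bigr),
  \qquad\text{$S$ a similarity class, $P\subseteq Q$.}
\]

Given $x<y$, let $D=\dom(x)\cup\dom(y)$ and $\partial D=\{u_1,\dots,u_n\}$. Call two trees equivalent if they have the same restriction to $D$ and similar subtrees at each $u_i$. There are finitely many equivalence classes. As $x\res u_i=y\res u_i=\emptyset$, the states $\state tx$ and $\state ty$ depend only on the class of $t$, by \eqref{eq:local}. Hence $(x,y]$ is a union of classes.

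Consider the class $B$ of some $t\in(x,y]$, and let $S_i$ be the similarity class of $t\res u_i$. For $\bar s\in S_1\times\dots\times S_n$ obtain $f(\bar s)$ from $t$ by replacing the subtree at each $u_i$ by $s_i$. (If $u_i\notin\dom(t)$, then $s_i=\emptyset$ and nothing is replaced.) The map $f$ is a bijection onto $B$, and we turn it into a box.

Let $\bar s$ and $\bar s'$ agree outside coordinate $i$. Since $\state{s_j}{s_j}$ is constant on each $S_j$, the state $\state{f(\bar s)}{f(\bar s')}$ depends only on $\state{s_i}{s_i'}$, by \eqref{eq:local}. So there is a set $P_i\subseteq Q$, independent of the other coordinates, with
\[
  f(\bar s)\leq f(\bar s')\quad\Longleftrightarrow\quad\state{s_i}{s_i'}\in P_i\,.
\]
As $f$ is injective, the right-hand side defines a linear ordering $\struct S_i\in\Sides$ on $S_i$, and (B1) holds. For (B2), give $s\in S_i$ the colour $\state s{a\res u_i}$ and apply \eqref{eq:local} again.
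\end{proof}

\section{The Rank Bound}

In this section we prove Theorem~\ref{thm:main}. We first express the $\FC$-rank through ranks of intervals, and then bound the rank of an interval in terms of any decomposition of it.

\subsection{Condensations and Ranks}

On a linear ordering $\struct A$, equivalence relations $\sim_\alpha$ are defined for all ordinals $\alpha$ as follows. The relation $\sim_0$ is equality, $x\sim_{\alpha+1}y$ holds iff the elements between $x$ and $y$ lie in finitely many $\sim_\alpha$-classes, and at limit ordinals one takes the union of the earlier relations. All classes are intervals, i.e., convex sets, and they grow with $\alpha$. Once two consecutive relations agree, the sequence is constant. The \emph{$\FC$-rank} $\FC(\struct A)$ is the least $\alpha$ with ${\sim_\alpha}={\sim_{\alpha+1}}$.

\begin{theorem}[Huschenbett \cite{Hus12}]\label{thm:main}
Every tree-automatic linear ordering $\struct A$ satisfies
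\[
  \FC(\struct A)<\omega^\omega\,.
\]
\end{theorem}

\noindent For $X\subseteq A$, let $\rk_{\struct A}(X)$ be the least $\alpha$ such that $X$ meets only finitely many $\sim_\alpha$-classes of $\struct A$. If there is none, the value is $\infty$, which lies above all ordinals. Clearly, $\rk_{\struct A}$ is monotone under inclusion. The \emph{rank} of $\struct A$ is $\rk(\struct A)=\rk_{\struct A}(A)$.\footnote{For countable scattered orderings this is the $\operatorname{VD}_*$-rank of \cite{KRS05,Hus12}, written $\FC_*$ in \cite{KS13}. We do not use this fact.} The next lemma collects three standard properties.

\begin{lemma}\label{lem:basic}
Let $\struct A$ be a linear ordering.
\begin{enumerate}
\item[(1)] For $x<y$ we have $x\sim_\alpha y$ iff $\rk_{\struct A}((x,y])<\alpha$.
\item[(2)] For every $\alpha<\FC(\struct A)$ there are $x<y$ with $\rk_{\struct A}((x,y])=\alpha$.
\item[(3)] For every $X\subseteq A$ we have $\rk(\struct A\res X)\leq\rk_{\struct A}(X)$.
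\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both sides are false for $\alpha=0$. The successor case is the definition of $\sim_\alpha$, and the limit case follows by induction.

(2) Choose $x<y$ with $x\sim_{\alpha+1}y$ and $x\not\sim_\alpha y$, and apply (1).

(3) Put $\struct B=\struct A\res X$. We show by induction on $\alpha$ that $\rk_{\struct A}(Y)=\alpha$ implies $\rk_{\struct B}(Y)\leq\alpha$ for all $Y\subseteq X$. Let $x<y$ be elements of $Y$ with $x\sim_\alpha y$ in $\struct A$. Then $\rk_{\struct A}((x,y]\cap X)<\alpha$ by (1), so $\rk_{\struct B}((x,y]\cap X)<\alpha$ by induction, and $x\sim_\alpha y$ in $\struct B$ by (1). Hence $Y$ meets only finitely many $\sim_\alpha$-classes of $\struct B$ as well.
\end{proof}

\subsection{Boxes and Grids}

The \emph{natural sum} $\oplus$ of ordinals adds Cantor normal forms coefficient by coefficient. It is therefore strictly increasing in each argument, and the ordinals below any power $\omega^d$ are closed under it. The \emph{weight} of a box with sides $\struct S_1,\dots,\struct S_n$ is
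\[
  \rk(\struct S_1)\oplus\dots\oplus\rk(\struct S_n)\,,
\]
read as $\infty$ if one of the summands is $\infty$. The following proposition is the core of the proof.

\begin{proposition}\label{prop:count}
Let $I$ be an interval of a linear ordering $\struct A$ and $\alpha$ an ordinal. If $I$ has a decomposition into boxes of weight at most $\alpha$, then $\rk_{\struct A}(I)\leq\alpha$.
\end{proposition}

\noindent We prepare its proof with two lemmas. A \emph{grid} on a box $f$ is a partition of each side into finitely many non-empty intervals, the \emph{parts}. A \emph{cell} is the restriction of $f$ to a product of parts, one from each side. Every cell is again a box.

\begin{lemma}\label{lem:grid}
For every box $f$ in $\struct A$ and every finite $E\subseteq A$ there is a grid such that, for each $a\in E$, the truth value of $f(\bar s)\leq a$ is constant on each cell.
\end{lemma}

\begin{proof}
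For $s\in S_i$ let
\[
  H_i(s)=\Bigl\{(a,\bar r)\in E\times\prod\nolimits_{j\neq i}S_j\Bigm| f(r_1,\dots,r_{i-1},s,r_{i+1},\dots,r_n)\leq a\Bigr\}\,.
\]
By (B2), the map $H_i$ takes finitely many values. By (B1), $s\leq_i s'$ implies $H_i(s)\supseteq H_i(s')$. So the fibres of $H_i$ partition $S_i$ into finitely many intervals, which we take as the parts. Moving one coordinate within its part changes no comparison with an element of $E$, and any two tuples of a cell are connected by such moves.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\struct S$ be a linear ordering of rank $\alpha<\infty$. There is an $m(\struct S)\in\Nat$ such that, in any partition of $S$ into finitely many non-empty intervals, at most $m(\struct S)$ parts $X$ satisfy $\rk(\struct S\res X)=\alpha$, and all others satisfy $\rk(\struct S\res X)<\alpha$.
\end{lemma}

\begin{proof}
No part has rank above $\alpha$, by Lemma~\ref{lem:basic}(3). Let $m(\struct S)$ be twice the number of $\sim_\alpha$-classes. For each class, mark the first and the last part meeting it. An unmarked part $X$ meets some class, and this class contains an element $x$ below $X$ and an element $y$ above $X$. By Lemma~\ref{lem:basic}(3) and (1), $\rk(\struct S\res X)\leq\rk_{\struct S}((x,y])<\alpha$.
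\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
We use induction on $\alpha$. Whatever grids are put on the given boxes, every cell has weight at most $\alpha$. Call a cell \emph{heavy} if its weight equals $\alpha$. Since $\oplus$ is strictly increasing, each side of a heavy cell has the same rank as the side it was cut from. By Lemma~\ref{lem:degree}, a box with sides $\struct S_1,\dots,\struct S_n$ thus has at most $m(\struct S_1)\cdots m(\struct S_n)$ heavy cells. Summing over the boxes, we obtain a bound $N\in\Nat$ on the total number of heavy cells which does not depend on the grids.

Let $a_0<\dots<a_\ell$ be elements of $I$ from distinct $\sim_\alpha$-classes. Choose the grids by Lemma~\ref{lem:grid} for $E=\{a_0,\dots,a_\ell\}$, and put $I_j=(a_{j-1},a_j]\subseteq I$ for $1\leq j\leq\ell$. The image of any cell is contained in $I_j$ or disjoint from it, so the cells of the first kind form a decomposition of $I_j$. One of them is heavy. Otherwise their largest weight would be some $\beta<\alpha$, the induction hypothesis would give $\rk_{\struct A}(I_j)\leq\beta$, and Lemma~\ref{lem:basic}(1) would give $a_{j-1}\sim_\alpha a_j$.

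Since the $I_j$ are disjoint, we have found $\ell$ distinct heavy cells. Hence $\ell\leq N$, and $I$ meets at most $N+1$ classes of $\sim_\alpha$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sides$ be the finite set from Lemma~\ref{lem:decomposition}, and consider any $d\in\Nat$ with $\omega^d<\FC(\struct A)$. By Lemma~\ref{lem:basic}(2), there are $x<y$ with $\rk_{\struct A}((x,y])=\omega^d$. Take a decomposition of $(x,y]$ with sides in $\Sides$. Each side embeds into $(x,y]$ and so has rank at most $\omega^d$, by Lemma~\ref{lem:basic}(3). If all sides had smaller rank, each of the finitely many boxes would have weight below $\omega^d$, contradicting Proposition~\ref{prop:count}.

Thus $\Sides$ contains an ordering of rank exactly $\omega^d$. This cannot hold for all of $d=0,\dots,|\Sides|$, and therefore $\FC(\struct A)\leq\omega^{|\Sides|}<\omega^\omega$.
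\end{proof}

\section{Presentations of Bounded Branching Complexity}

The proof of the main result is complete. In this section we check that the same tools give the second rank bound of \cite{Hus12}. The deduction follows the plan used there.

For $L\subseteq T_\Sigma$ put $T(L)=\bigcup_{t\in L}\dom(t)$. For a prefix-closed set $T\subseteq\{0,1\}^\star$, let $T\res u=\{v\mid uv\in T\}$, and let $d(T)$ consist of the nodes lying on two or more infinite branches of $T$. The operator $d$ is monotone and satisfies $d(T\res u)=d(T)\res u$. We write $d^{(k)}$ for its $k$-th iterate. A presentation with universe $A$ has \emph{branching complexity at most $k$} if $d^{(k)}(T(A))$ is finite.\footnote{These are the $\struct T_2$-free presentations of rank at most $k$ in the terminology of \cite{Hus12}.}

\begin{theorem}[Huschenbett \cite{Hus12}]\label{thm:bounded}
If a linear ordering $\struct A$ has a tree-automatic presentation of branching complexity at most $k$, where $k\geq1$, then $\FC(\struct A)<\omega^k$.
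\end{theorem}

\begin{proof}
We use induction on $k$. Let $\Sides$ be the set constructed for Lemma~\ref{lem:decomposition}. Its members are tree-automatic as they stand, because similarity classes are regular and the orders are read off from states of $\aut$. For $\struct S\in\Sides$ with $\rk(\struct S)<\infty$ we have
\begin{equation}\label{eq:small}
  d^{(k-1)}(T(S))\text{ is finite}\quad\Longrightarrow\quad\rk(\struct S)<\omega^{k-1}\,.
\end{equation}
Indeed, for $k=1$ the premise makes $S$ finite. For $k>1$ apply the induction hypothesis, noting that $\rk(\struct S)\leq\FC(\struct S)$ because the relations $\sim_\alpha$ are constant from $\FC(\struct S)$ on.

Put $T'=d^{(k-1)}(T(A))$. As $d(T')$ is finite, every sufficiently long word lies on at most one infinite branch of $T'$. So the number $C$ of these branches is finite. Consider a box from the proof of Lemma~\ref{lem:decomposition}. Its sides satisfy $T(S_i)\subseteq T(A)\res u_i$, and hence $d^{(k-1)}(T(S_i))\subseteq T'\res u_i$. The $u_i$ are pairwise incomparable under the prefix order, so at most $C$ of them lie on an infinite branch of $T'$. By K\"onig's lemma, all but at most $C$ sides satisfy the premise of \eqref{eq:small}.

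Choose $p\in\Nat$ such that every member of $\Sides$ of rank below $\omega^k$ has rank at most $\omega^{k-1}p$, and let $\gamma=\omega^{k-1}(pC+1)$. Suppose that $\gamma<\FC(\struct A)$. By Lemma~\ref{lem:basic}(2), there are $x<y$ with $\rk_{\struct A}((x,y])=\gamma$. All sides in the decomposition of $(x,y]$ have rank at most $\gamma<\omega^k$, and hence at most $\omega^{k-1}p$. In each box, all but at most $C$ sides have rank below $\omega^{k-1}$, by \eqref{eq:small}. So every box has weight below $\gamma$, contradicting Proposition~\ref{prop:count}. Therefore $\FC(\struct A)\leq\gamma<\omega^k$.
\end{proof}

\end{document}
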